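\documentclass[preprint,3p,times]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\preq}{\preccurlyeq}
\DeclareMathOperator{\alp}{alph}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newdefinition{rmk}{Remark}

\journal{}

\begin{document}
\begin{frontmatter}

\title{Alternating Towers over Alphabets of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A tower between two languages is a chain of strings in the subsequence order whose members are taken from the two languages in turn. For two nondeterministic finite automata of depth $n$ over $m$ letters that have no infinite tower, Holub, Masopust and Thomazo bounded the height of towers by $O(n^m)$. They asked what the right bound is when the alphabet grows. We show that, for automata with $N$ states in total, the maximum height is $(1+\Theta(N/m))^m$, with absolute constants, for all $N\ge 6$ and $m\ge 2$. In particular, it is singly exponential in $N$ over every alphabet; we prove that it is less than $13^N$. The same authors asked whether the height is always at most $2^N$. We show that it is not, by constructing towers of height $\Omega(9^{N/3})$. Finally, we show that no bound independent of the alphabet exists in terms of the depth.
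\end{abstract}

\end{frontmatter}

\section{Introduction}
  To separate two languages is to find a simple language that contains one of them and avoids the other. When ``simple'' means piecewise testable, there is a single combinatorial obstacle. Czerwi\'nski, Martens and Masopust~\cite{CMM} proved that a separator exists unless there is an infinite tower, that is, an infinite chain of strings in the subsequence order that alternates between the two languages. For nondeterministic finite automata (NFAs), separability can be tested in polynomial time~\cite{CMM,PRZ}. If the test succeeds, the height of the finite towers measures how hard the languages are to separate. For instance, it governs the number of rounds in the construction of a separator described in~\cite[Section~4]{HMT14}.

  The first bound on this height was given by Stern~\cite{Stern} for a piecewise testable language and its complement. The general case was studied by Holub, Jir\'askov\'a and Masopust~\cite{HJM} and by Holub, Masopust and Thomazo~\cite{HMT14,HMT19}. For NFAs of depth $n$ over $m$ letters, they obtained the upper bound $(n^{m+1}-1)/(n-1)$, and they showed that it has the right order if $m$ is fixed. Much less was known for growing alphabets. Let $N$ be the total number of states. The highest towers constructed in these papers have height $\Theta(2^N)$. The upper bound, on the other hand, is $2^{O(N\log N)}$ for $m=N$, and it is doubly exponential in general, since exponentially many letters can act differently on the states. Finding the right bound is Open Problem~2 of~\cite{HMT19}. It asks specifically whether, for $m\ge N$, the height is at most $(n^{N+1}-1)/(n-1)$, or even at most $2^N$.

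  In this paper, we determine the maximum height $H(N,m)$ for all alphabet sizes, up to a constant factor in the number of states. Namely, for all $N\ge6$ and $m\ge2$,
  \[
    \Bigl(1+\frac{N}{6m}\Bigr)^m \le H(N,m) \le \Bigl(1+\frac{174N}{m}\Bigr)^m
  \]
  (Theorem~\ref{thm:tight}). The lower bound comes from a construction of~\cite{HMT19}. The upper bound follows from our main result, which states that the height is less than both $13^N$ and $2\cdot16^m\binom{N+m}{m}$ (Theorem~\ref{thm:upper}). For every depth $n\ge13$, this gives the first inequality of the open problem, with a constant in place of the base $n$. The second inequality is false: there are towers of height $\Omega(9^{N/3})$, where $9^{1/3}>2.08$, and there is a counterexample with $58$ states (Theorem~\ref{thm:nine} and Corollary~\ref{cor:base}). We also show that passing from the depth to the number of states is necessary, since automata of depth six can have towers of height exponential in $m$ (Theorem~\ref{thm:depth}). We do not determine the exact base of the exponential for unrestricted alphabets.

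\section{Preliminaries}
  We write $\Sigma^*$ for the set of strings over a finite alphabet $\Sigma$, and $\eps$ for the empty string. The notation $v\preq w$ means that $v$ is a {\em subsequence\/} of $w$, that is, $v$ results from $w$ by deleting letters.

  \paragraph{Automata}
  An NFA may have several initial states and has no $\eps$-transitions. We write $p\xrightarrow{w}q$ if some path from $p$ to $q$ is labeled by $w$. The {\em depth\/} of an NFA is the largest number of states on a path that repeats no state. We always consider two NFAs $A$ and $B$ over a common alphabet $\Sigma$. Their state sets $Q_A$ and $Q_B$ are nonempty and disjoint, and $Q=Q_A\cup Q_B$.

  \paragraph{Towers}
  A {\em tower\/} of {\em height\/} $r$ between $A$ and $B$ is a sequence $w_1\preq w_2\preq\dots\preq w_r$ whose members are accepted alternately by $A$ and by $B$, starting with either automaton. Infinite towers are defined likewise. A string accepted by both automata gives a constant infinite tower, so automata without an infinite tower accept disjoint languages.

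  Let $H(N,m)$ be the supremum of the heights of towers between two NFAs that have at most $N$ states in total, at most $m$ letters, and no infinite tower. Let $H(N)=\sup_m H(N,m)$.

  \paragraph{Components}
  For $S\subseteq Q$ and $\Gamma\subseteq\Sigma$, let $G(S,\Gamma)$ be the graph on $S$ formed by the transitions of $A$ and $B$ that have both ends in $S$ and a label in $\Gamma$. A {\em component\/} is a strongly connected component of this graph, possibly a single state without a self-loop. Each component lies in $Q_A$ or in $Q_B$. For a component $C$, let $\alp_\Gamma(C)$ be the set of labels of the edges of $G(S,\Gamma)$ with both ends in $C$. The component is {\em full\/} if $\alp_\Gamma(C)=\Gamma$. Note that deleting a component from $S$ changes neither the other components nor their alphabets.

\section{Relevant results}
  We state the two known bounds to which we refer below. The numbering of results in~\cite{HMT14,HMT19} is that of the arXiv versions.

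  \begin{prop}[{\cite[Theorem~6]{HMT14}, \cite[Theorem~1]{HMT19}}]\label{prop:upper}
    If two NFAs over $m$ letters have depth at most $n$, where $n\ge2$, and no infinite tower, then every tower between them has height at most $\frac{n^{m+1}-1}{n-1}$.
  \end{prop}

  The next statement is the case of~\cite[Theorem~5]{HMT19} in which all the parameters $d_i$ and $e_i$ are equal to $d$. It is the only external result used in our proofs, and it is needed only for the lower bound in Theorem~\ref{thm:tight}.

  \begin{prop}[\cite{HMT19}]\label{prop:lower}
    For every $k\ge2$ and every odd $d\ge1$, there are two NFAs over $k$ letters, with $kd+3$ states in total, that have a tower of height $(d+1)^k+2$ and no infinite tower.
  \end{prop}

  Most of the towers built in~\cite{HMT14,HMT19} are {\em towers of prefixes}, in which each string is a prefix of the next. In the absence of an infinite tower, these have height at most $2^{N-1}$~\cite[Section~7]{HMT14}. It is suggested there that general towers can be higher, although no example was known. Theorem~\ref{thm:nine} provides one.

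\section{The upper bound on the height of towers}
  This section is devoted to the following theorem.

  \begin{thm}\label{thm:upper}
    Let $A$ and $B$ be NFAs over $m$ letters with $N$ states in total and with no infinite tower. Then the height $r$ of every tower between $A$ and $B$ satisfies
    \[
      \text{\rm(i)}\quad r<13^N
      \qquad\text{and}\qquad
      \text{\rm(ii)}\quad r<2\cdot16^m\binom{N+m}{m}\,.
    \]
  \end{thm}

  From the proof of Proposition~\ref{prop:upper} we take the idea that the path of a higher string cuts all lower strings into factors over smaller alphabets. We also use the pumping argument that underlies that proof and the separability tests of~\cite{CMM,PRZ}; it appears here as Lemma~\ref{lem:good}(c). The new ingredient is a dichotomy, Lemma~\ref{lem:cut}, which keeps track of states as well as letters. It divides a tower into an upper and a lower part. One cut splits the upper part into two pieces that use fewer states, and another splits the lower part into two pieces that use fewer letters.

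\subsection{Cutting a tower}
  Fix $A$ and $B$ as in the theorem, a tower $w_1\preq\dots\preq w_r$, and an accepting path $\pi_i$ for each $w_i$. Let $\ell=|w_r|$. By composing embeddings, we obtain sets of positions
  \[
    P_1\subseteq P_2\subseteq\dots\subseteq P_r=\{1,\dots,\ell\}
  \]
  such that the letters of $w_r$ at the positions of $P_i$ spell $w_i$. We run all the paths simultaneously over the {\em times\/} $0,1,\dots,\ell$. Between times $t-1$ and $t$, the path $\pi_i$ reads the $t$th letter of $w_r$ if $t\in P_i$. Otherwise, it reads nothing and keeps its state. An {\em interval\/} is a set of times $[s,t]=\{s,\dots,t\}$ with $s\le t$, and it is a {\em step\/} if $t=s+1$. The string read by a path on $[s,t]$ is the one it reads between times $s$ and $t$.

  For $1\le j\le\lfloor r/2\rfloor$, the $j$th {\em rung\/} is the pair $(\pi_{2j-1},\pi_{2j})$. It consists of one path in $A$ and one path in $B$. Rungs with larger indices are {\em higher}. Since the sets $P_i$ are nested,
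  \begin{equation}\label{eq:nested}
    \text{a letter read by a rung on an interval is read on that interval by both paths of every higher rung.}
  \end{equation}
  A rung {\em stays in $(S,\Gamma)$ on an interval $I$\/} if its two paths are in $S$ at all times of $I$ and read only letters of $\Gamma$ on $I$.

  Suppose that, on $I$, a rung moves from $p$ to $p'$ in $A$ and from $q$ to $q'$ in $B$. We call the rung {\em good on $I$\/} if there is an infinite sequence $x_1\preq x_2\preq\cdots$ such that $p\xrightarrow{x_i}p'$ for all odd $i$ and $q\xrightarrow{x_i}q'$ for all even $i$. Otherwise, it is {\em bad on $I$}. As there is no infinite tower, every rung is bad on $[0,\ell]$.

  \begin{lem}\label{lem:good}
    The following statements hold.
    \begin{itemize}
      \itemsep0pt
      \item[\rm(a)] A rung that is good on $[s,t]$ and on $[t,t']$ is good on $[s,t']$.
      \item[\rm(b)] A rung whose paths read the same string on $I$ is good on $I$. On any given step, at most one rung is bad.
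      \item[\rm(c)] If a rung stays in $(S,\Gamma)$ on $I$, and each of its two paths visits a full component of $G(S,\Gamma)$ during $I$, then the rung is good on $I$.
    \end{itemize}
  \end{lem}
  \begin{proof}
    For (a), concatenate the two sequences term by term. For the first part of (b), take a constant sequence. The paths of the $j$th rung read different strings on $[t-1,t]$ only if $t\in P_{2j}\setminus P_{2j-1}$, which holds for at most one $j$.

    For (c), let $p,p',q,q'$ be as above. Write the string read on $I$ by the path in $A$ as $xx'$, where the state reached after $x$ lies in a full component. This state lies on a closed path whose label $y\in\Gamma^*$ contains every letter of $\Gamma$. For every $k$, the string $xy^kx'$ belongs to $\Gamma^*$, leads from $p$ to $p'$, and has all strings of $\Gamma^*$ of length at most $k$ as subsequences. Thus, every string of $\Gamma^*$ embeds into a string of $\Gamma^*$ leading from $p$ to $p'$. The same holds for $q$ and $q'$. Applying the two statements alternately yields the required sequence.
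  \end{proof}

  We define
  \[
    h(S,\Gamma)=1+\max_I\,\bigl|\{\text{rungs that are bad on $I$ and stay in $(S,\Gamma)$ on $I$}\}\bigr|\,,
  \]
  where $I$ ranges over all intervals. Then $h(S,\Gamma)=1$ if $S$ is disjoint from $Q_A$ or from $Q_B$. By Lemma~\ref{lem:good}(b), the same holds if $\Gamma=\emptyset$. The interval $[0,\ell]$ shows that $h(Q,\Sigma)\ge\lfloor r/2\rfloor+1$, hence
  \begin{equation}\label{eq:r}
    r<2h(Q,\Sigma)\,.
  \end{equation}

  A {\em partition\/} of an interval is a decomposition into disjoint subintervals. For convenience, we also allow empty parts, on which every condition holds vacuously.

  \begin{lem}\label{lem:count}
    Let $X$ be a set of rungs that are bad on $I$, and let $I_1,\dots,I_k$ be a partition of $I$. If, for each $i$, all rungs of $X$ stay in $(S_i,\Gamma_i)$ on $I_i$, then $|X|+1\le\sum_{i=1}^k h(S_i,\Gamma_i)$.
  \end{lem}
  \begin{proof}
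    Omitting the empty parts only decreases the sum, so assume that there are none. By Lemma~\ref{lem:good}(a), each rung of $X$ is bad on some $I_i$ or on one of the $k-1$ steps joining consecutive parts. Lemma~\ref{lem:good}(b) now gives $|X|\le\sum_i\bigl(h(S_i,\Gamma_i)-1\bigr)+k-1$.
  \end{proof}

  Let $Y$ be a set of rungs, and let $E,F\subseteq Q$. By a path of $Y$ we mean a path of one of its rungs. We say that $Y$ {\em spans\/} $(E,F)$ on $I$ if there is a time in $I$ at which some path of $Y$ is in $E$ and some path of $Y$, possibly the same one, is in $F$. This property is preserved when $Y$, $E$ or $F$ is enlarged.

  \begin{lem}\label{lem:cut}
    Let $Y$ be a set of rungs that stay in $(S,\Gamma)$ on $I$. Let $E,F\subseteq S$ be such that no edge of $G(S,\Gamma)$ leads from $S\setminus E$ to $E$ or from $F$ to $S\setminus F$. Then $I$ has a partition $I',I''$ with the following properties.
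    \begin{itemize}
      \itemsep0pt
      \item[\rm(a)] If $Y$ does not span $(E,F)$ on $I$, then no path of $Y$ visits $F$ during $I'$, and none visits $E$ during $I''$.
      \item[\rm(b)] If $Y$ spans $(E,F)$ on $I$, then some path of $Y$ is in $E$ throughout $I'$, and some path of $Y$ is in $F$ throughout $I''$.
    \end{itemize}
  \end{lem}
  \begin{proof}
    Let $I'$ be the set of times of $I$ at which some path of $Y$ is in $E$, and let $I''=I\setminus I'$. A path of $Y$ that is in $E$ at some time of $I$ is in $E$ at all earlier times of $I$. Hence $I'$ is an initial segment of $I$, and (a) is immediate. In case (b), the set $I'$ is nonempty, and a path that is in $E$ at the last time of $I'$ is in $E$ throughout $I'$. Moreover, some path of $Y$ is in $F$ at a time of $I'$, and it remains in $F$ until the end of $I$.
  \end{proof}

  We apply the lemma to top segments. A {\em top segment\/} of a set $X$ of rungs consists of the $j$ highest rungs of $X$, for some $0\le j\le|X|$.

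\subsection{The bound independent of the alphabet}
  \begin{proof}[Proof of Theorem~\ref{thm:upper}(i)]
    For $k\ge1$, let
    \[
      u(k)=6\cdot13^{k-1}\qquad\text{and}\qquad v(k)=3\cdot13^{k-1}-1\,.
    \]
    Then $2\le v(k)<u(k)$ and $1+v(k)=u(k)/2$. If $k=k_1+\dots+k_j$ with $j\ge2$ positive summands, then
    \begin{equation}\label{eq:split}
      u(k_1)\cdots u(k_j)=6^j\,13^{k-j}\le36\cdot13^{k-2}\le v(k)\,.
    \end{equation}
    The {\em weight\/} of a component $C$ of $G(S,\Gamma)$ is $v(|C|)$ if $C$ is full, and $u(|C|)$ otherwise. Let $W(S,\Gamma)$ be the product of the weights of all components.

    We first show that every component $C$ that is not full satisfies
    \begin{equation}\label{eq:half}
      W(S\setminus C,\Gamma)+W(S,\alp_\Gamma(C))\le\tfrac12\,W(S,\Gamma)\,.
    \end{equation}
    The first summand equals $W(S,\Gamma)/u(|C|)$. For the second, consider the effect of replacing $\Gamma$ with $\alp_\Gamma(C)$. If a component splits, then the product of the weights of its pieces is at most its former weight, by~\eqref{eq:split}. If a component does not split, its weight does not increase either, because it remains full if it was full. The component $C$ itself keeps all its edges and becomes full. Hence the second summand is at most $W(S,\Gamma)\,v(|C|)/u(|C|)$, and~\eqref{eq:half} follows.

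    We now prove that $h(S,\Gamma)\le W(S,\Gamma)$ by induction on $|S|+|\Gamma|$. If $S$ is disjoint from $Q_A$ or from $Q_B$, then $h(S,\Gamma)=1$ and the inequality holds. Otherwise, let $I$ be an interval attaining the maximum in the definition of $h(S,\Gamma)$, and let $X$ be the corresponding set of rungs, so that $h(S,\Gamma)=|X|+1$.

    Assume first that there are full components $C\subseteq Q_A$ and $D\subseteq Q_B$. By Lemma~\ref{lem:good}(c), each rung of $X$ avoids $C$ throughout $I$ or avoids $D$ throughout $I$. Since all weights are at least two, the induction hypothesis gives
    \[
      h(S,\Gamma)\le h(S\setminus C,\Gamma)+h(S\setminus D,\Gamma)\le\tfrac12W(S,\Gamma)+\tfrac12W(S,\Gamma)\,.
    \]

    In the remaining case, we may assume by symmetry that no component contained in $Q_A$ is full. Among these components, choose $E$ that is entered from no other component and $F$ from which no other component is entered; they may coincide. Let $Y$ be the largest top segment of $X$ that does not span $(E,F)$ on $I$. It exists, since the empty set does not span. By Lemmas~\ref{lem:cut}(a) and~\ref{lem:count},
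    \begin{equation}\label{eq:top}
      |Y|+1\le h(S\setminus F,\Gamma)+h(S\setminus E,\Gamma)\,.
    \end{equation}
    We claim that
    \begin{equation}\label{eq:bottom}
      |X\setminus Y|\le h(S,\alp_\Gamma(E))+h(S,\alp_\Gamma(F))\,.
    \end{equation}
    This is clear if $Y=X$. Otherwise, let $\rho$ be the highest rung of $X\setminus Y$, and let $Z$ be the set of rungs of $X$ below $\rho$. The set $Y\cup\{\rho\}$ spans $(E,F)$. By Lemma~\ref{lem:cut}(b), there is a partition $I',I''$ of $I$ such that one of its paths reads only letters of $\alp_\Gamma(E)$ on $I'$, and one of its paths reads only letters of $\alp_\Gamma(F)$ on $I''$. By~\eqref{eq:nested}, all rungs of $Z$ stay in $(S,\alp_\Gamma(E))$ on $I'$ and in $(S,\alp_\Gamma(F))$ on $I''$. As $|X\setminus Y|=|Z|+1$, Lemma~\ref{lem:count} yields~\eqref{eq:bottom}.

    The components $E$ and $F$ are nonempty and not full, so the induction hypothesis applies to all four terms on the right-hand sides of~\eqref{eq:top} and~\eqref{eq:bottom}. Adding the two inequalities and using~\eqref{eq:half} for $E$ and for $F$, we obtain $|X|+1\le W(S,\Gamma)$. This completes the induction.

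    Finally, \eqref{eq:split} gives $W(Q,\Sigma)\le u(|Q_A|)\,u(|Q_B|)=36\cdot13^{N-2}$. By~\eqref{eq:r}, we have $r<72\cdot13^{N-2}<13^N$.
  \end{proof}

\subsection{The bound for a given alphabet}
  For the second bound, every level of the recursion has to lose a letter. We therefore apply Lemma~\ref{lem:cut} at several scales. This ensures that a part of the tower is cut into many pieces only if each piece loses proportionally many states.

  \begin{proof}[Proof of Theorem~\ref{thm:upper}(ii)]
    For $n,k\ge0$, let $g(n,k)$ be the maximum of $h(S,\Gamma)$ over all $S$ and $\Gamma$ with $|S|\le n$ and $|\Gamma|\le k$. Then $g(n,0)=1$, and $g$ is nondecreasing in both arguments. We show that, for $k\ge1$,
    \begin{equation}\label{eq:rec}
      g(n,k)\le16\sum_{j=0}^{n}g(j,k-1)\,.
    \end{equation}
    Since $\sum_{j=0}^n\binom{j+k-1}{k-1}=\binom{n+k}{k}$, induction on $k$ then gives $g(n,k)\le16^k\binom{n+k}{k}$, and the theorem follows from~\eqref{eq:r}.

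    Let $|S|\le n$ and $|\Gamma|\le k$, and let $X$ be a nonempty set of rungs that are bad on an interval $I$ and stay in $(S,\Gamma)$ on $I$. By Lemma~\ref{lem:good}(c), each rung of $X$ has a path that visits no full component during $I$. By symmetry, we may assume that this is the path in $A$ for all rungs of a subset $X'\subseteq X$ with $|X|\le2|X'|$. Let $S'$ result from $S$ by deleting the full components contained in $Q_A$. The rungs of $X'$ stay in $(S',\Gamma)$ on $I$.

    List the components of $G(S',\Gamma)$ contained in $Q_A$ as $C_1,\dots,C_c$ in such a way that no edge leads to an earlier component. Then $1\le c\le n$ and $|\alp_\Gamma(C_i)|\le k-1$ for all $i$. For $d\ge0$, let $E_d$ be the union of the first $\min(d,c)$ of these components, and let $F_d$ be the union of the last $\min(d,c)$. These sets satisfy the hypothesis of Lemma~\ref{lem:cut} in $G(S',\Gamma)$. Let $Y_d$ be the largest top segment of $X'$ that does not span $(E_d,F_d)$ on $I$. Then
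    \[
      X'=Y_0\supseteq Y_1\supseteq Y_2\supseteq\cdots\,,
    \]
    and $Y_d=\emptyset$ for $d\ge c$, because then $E_d=F_d=S'\cap Q_A$ and every single rung spans.

    We claim that, for $0\le d<c$,
    \begin{equation}\label{eq:band}
      |Y_d\setminus Y_{2d+1}|\le(4d+3)\,g(n-d,k-1)\,.
    \end{equation}
    Assume that the difference is nonempty. Let $\rho$ be its highest rung and $Z$ the set of its other rungs. The top segment $Y_{2d+1}\cup\{\rho\}$ spans $(E_{2d+1},F_{2d+1})$. Consider the two paths provided by Lemma~\ref{lem:cut}(b). On its part of $I$, each of them passes through at most $2d+1$ components and never returns to a component it has left. Hence $I$ has a partition into at most $4d+2$ intervals, on each of which a path of a rung above $Z$ remains in a single component $C_i$. By~\eqref{eq:nested}, the rungs of $Z$ read only letters of $\alp_\Gamma(C_i)$ on that interval.

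    On the other hand, $Z\subseteq Y_d$ does not span $(E_d,F_d)$. Lemma~\ref{lem:cut}(a) gives a partition of $I$ into two parts such that $Z$ avoids $F_d$ on the first and $E_d$ on the second. Both of these sets have at least $d$ states. The common refinement of the two partitions has at most $4d+3$ nonempty parts. On each of them, the rungs of $Z$ together use at most $n-d$ states and at most $k-1$ letters. Lemma~\ref{lem:count} thus bounds $|Z|+1$ as claimed in~\eqref{eq:band}.

    The sets $Y_d\setminus Y_{2d+1}$ with $d=2^i-1<c$, where $i\ge0$, cover $X'$. For $i=0$, the right-hand side of~\eqref{eq:band} is $3g(n,k-1)$. For $i\ge1$, we have $4d+3<8\cdot2^{i-1}$, so by monotonicity the right-hand side is at most
    \[
      8\sum_{j=2^{i-1}}^{2^i-1}g(n-j,k-1)\,.
    \]
    These ranges of $j$ are pairwise disjoint subsets of $\{1,\dots,n\}$. Therefore $|X'|+1\le8\sum_{j=0}^ng(j,k-1)$. Since $|X|+1\le2(|X'|+1)$, this proves~\eqref{eq:rec}.
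  \end{proof}

  \begin{rmk}
    The construction of a separator in~\cite[Section~4]{HMT14} starts from the two given languages $L_0$ and $R_0$. In round $k$, it forms the set $L_k$ of strings of $L_{k-1}$ that embed into a string of $R_{k-1}$, and then the set $R_k$ of strings of $R_{k-1}$ that embed into a string of $L_k$. It ends when these sets are empty. Every string of $L_k$ is the first member of a tower of height $2k$. Thus, for separable languages, the construction ends after fewer than $13^N$ rounds over any alphabet.
  \end{rmk}

\section{The lower bound on the height of towers}
  We first check that Theorem~\ref{thm:upper} and Proposition~\ref{prop:lower} match over the whole range of the parameters, up to a constant factor in the number of states.

  \begin{thm}\label{thm:tight}
    For all $N\ge6$ and $m\ge2$,
    \[
      \Bigl(1+\frac{N}{6m}\Bigr)^m \le H(N,m) \le \Bigl(1+\frac{174N}{m}\Bigr)^m .
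    \]
  \end{thm}
  \begin{proof}
    If $m\le N$, then $\binom{N+m}{m}\le(2eN/m)^m$, and Theorem~\ref{thm:upper}(ii) gives $H(N,m)\le(64eN/m)^m$, where $64e<174$. If $m\ge N$, then Theorem~\ref{thm:upper}(i) gives $H(N,m)\le13^N\le(1+12N/m)^m$, because the last expression increases with $m$ and equals $13^N$ for $m=N$.

    For the lower bound, let $k=\min(m,N-3)$, and let $d$ be the largest odd integer not exceeding $(N-3)/k$. Then $3d\ge d+2>(N-3)/k\ge N/(2k)$, and $H(N,m)\ge(1+d)^k$ by Proposition~\ref{prop:lower}. This settles the case $k=m$. If $k=N-3$, then $(1+d)^k=2^{N-3}\ge e^{N/6}\ge(1+N/(6m))^m$.
  \end{proof}

  Our two new constructions share the following setting. A pair of NFAs $A$ and $B$ is {\em standard\/} if each of them has a single accepting state, its initial states are exactly its non-accepting states, and all transitions into the accepting state are labeled by $a$ in $A$ and by $b$ in $B$, where $a\ne b$. The strings of $L(A)$ then end with $a$, and those of $L(B)$ end with $b$. We exclude infinite towers by cutting off prefixes, as is done in~\cite{HMT14}.

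  \begin{lem}\label{lem:elim}
    Let a standard pair have an infinite tower over an alphabet $\Gamma$, and let $c\notin\{a,b\}$. Assume that the strings over $\Gamma$ accepted by one of the two automata contain a bounded number of occurrences of $c$. Then the pair has an infinite tower over $\Gamma\setminus\{c\}$.
  \end{lem}
  \begin{proof}
    The number of occurrences of $c$ is nondecreasing along the tower and bounded on every second member. After discarding finitely many members, it is constant. If it is zero, we are done. Otherwise, an embedding of one member into the next maps the last $c$ to the last $c$, so the suffixes that follow the last $c$ again form a chain. Each suffix is accepted by the same automaton as the whole string, because every $c$-transition ends in an initial state.
  \end{proof}

  Both constructions start from the standard pair $A_0$, $B_0$ with the four states $s_A,f_A,s_B,f_B$, of which $f_A$ and $f_B$ are accepting, and with the transitions
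  \[
    s_A\xrightarrow{a}f_A\,,\qquad f_A\xrightarrow{b}s_A\,,\qquad s_B\xrightarrow{a}s_B\,,\qquad s_B\xrightarrow{b}f_B\,.
  \]
  The languages are $(ab)^*a$ and $a^*b$. They are disjoint, and $a$ is the only string of the former that embeds into a string of the latter, so there is no infinite tower. The strings $a$ and $ab$ form a tower, and $ab$ labels a path both from $s_A$ and from $s_B$.

\subsection{Towers higher than $2^N$}
  In the constructions of~\cite{HMT14,HMT19}, one new state doubles the height. One automaton waits in that state while the top string of the previous tower is read, and a new letter then restarts both automata. Three new states thus give eight copies of the tower. We obtain a ninth copy with the help of a letter, $c_3$ below, that is inserted into the middle of the previous strings. Such an insertion is impossible in a tower of prefixes.

  \begin{thm}\label{thm:nine}
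    For every $k\ge0$, there are NFAs with $2k+2$ and $k+2$ states over $5k+2$ letters that have a tower of height $2\cdot9^k$ and no infinite tower.
  \end{thm}
  \begin{proof}
    We proceed by induction on $k$ and maintain three additional properties. The pair is standard. The tower begins with a string of the first automaton and ends with a string of the second. Its last string labels a path from an initial state in each of the two automata. All of this holds for $A_0$ and $B_0$.

    Let $A$, $B$ be such a pair with a tower $w_1,\dots,w_r$, and let $T=w_r$. We call the states and letters of this pair {\em old}. Let $Q_A^0$ and $Q_B^0$ be the sets of old initial states. We construct $A'$ from $A$ by adding two initial states $p$ and $p'$, and $B'$ from $B$ by adding one initial state $q$. There are five new letters $c_1,\dots,c_5$. The added transitions are listed below, where an arrow stands for all transitions from a state on its left to a state on its right.
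    \[
      \renewcommand{\arraystretch}{1.25}
      \begin{array}{c|l|l}
        \text{letter} & \text{in } A' & \text{in } B'\\ \hline
        \text{every old letter} & p\to p,\quad p'\to p' & q\to q\\
        c_1 & p\to Q_A^0,\quad p'\to p' & Q_B\to Q_B^0,\quad q\to q\\
        c_2 & p'\to Q_A^0\cup\{p\} & Q_B\to Q_B^0,\quad q\to q\\
        c_3 & p\to p' & q\to q\\
        c_4 & p'\to Q_A^0\cup\{p,p'\},\quad Q_A\to Q_A^0 & q\to Q_B^0\\
        c_5 & p\to Q_A^0 & Q_B\to Q_B^0\cup\{q\}
      \end{array}
    \]
    No added transition enters an accepting state, so the new pair is standard. Define the strings
    \begin{align*}
      U_1&=\eps\,,      & U_2&=Tc_1\,,               & U_3&=U_2\,Tc_2\,,\\
      U_4&=U_3\,Tc_1\,, & U_5&=U_3\,Tc_3c_1\,Tc_4\,, & U_6&=U_5\,Tc_1\,,\\
      U_7&=U_6\,Tc_2\,, & U_8&=U_7\,Tc_5\,,          & U_9&=U_8\,Tc_4\,.
    \end{align*}
    Then $U_jT\preq U_{j+1}$ for $j=1,\dots,8$. Hence the $9r$ strings $U_jw_i$, ordered lexicographically by $(j,i)$, form a chain. We claim that, in both automata, each $U_j$ leads from an initial state to any prescribed old initial state. This is trivial for $U_1$.

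    In $A'$, with the same convention for arrows, we have
    \[
      p\xrightarrow{U_2}Q_A^0\,,\qquad
      p'\xrightarrow{U_3}Q_A^0\cup\{p\}\,,\qquad
      p'\xrightarrow{U_3}p\xrightarrow{Tc_3}p'\xrightarrow{c_1Tc_4}Q_A^0\cup\{p,p'\}\,.
    \]
    This proves the claim for $U_2$, $U_3$ and $U_5$, and by composition for $U_4=U_3U_2$, $U_6=U_5U_2$ and $U_7=U_5U_3$. The string $U_7$ also leads to $p$, and $p\xrightarrow{Tc_5}Q_A^0$, which covers $U_8$. For $U_9$, let $U_8$ lead to an old initial state from which $T$ can be read in $A$, read $T$, and use a transition $Q_A\xrightarrow{c_4}Q_A^0$.

    In $B'$, let $s\in Q_B^0$ be a state from which $T$ can be read in $B$. Then
    \[
      s\xrightarrow{Tc_1}Q_B^0\,,\qquad
      s\xrightarrow{Tc_2}Q_B^0\,,\qquad
      s\xrightarrow{Tc_5}Q_B^0\cup\{q\}\,,\qquad
      q\xrightarrow{U_5}Q_B^0\,,\qquad
      q\xrightarrow{Tc_4}Q_B^0\,.
    \]
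    Composing these paths proves the claim, starting from $s$ for $U_2,U_3,U_4$, and from $q$ for $U_5,\dots,U_9$.

    It follows that $U_jw_i$ is accepted by $A'$ if $w_i\in L(A)$, and by $B'$ if $w_i\in L(B)$. Since $w_1\in L(A)$ and $w_r\in L(B)$, the chain is a tower of height $9r$ that begins in $L(A')$ and ends in $L(B')$. By the claim, its last string $U_9T$ labels a path from an initial state in both automata.

    Suppose now that $A'$ and $B'$ have an infinite tower. We remove the new letters one at a time by Lemma~\ref{lem:elim}.
    \begin{itemize}
      \itemsep0pt
      \item No transition of $A'$ leads from an old state to a new one. Hence a path of $A'$ reads $c_5$ at most once.
      \item Without $c_5$, a path of $B'$ cannot return to $q$ after leaving it. Hence it reads $c_4$ at most once.
      \item Without $c_4$ and $c_5$, the state $q$ cannot be left. Hence an accepting path of $B'$ does not read $c_3$.
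      \item Without $c_3,c_4,c_5$, a path of $A'$ cannot return to $p'$ after leaving it. Hence it reads $c_2$ at most once.
      \item Without $c_2,\dots,c_5$, the state $p'$ cannot be left. Hence an accepting path of $A'$ reads $c_1$ at most once.
    \end{itemize}
    We obtain an infinite tower over the old alphabet. No old letter leaves a new state, so this is an infinite tower between $A$ and $B$, a contradiction.
  \end{proof}

  \begin{cor}\label{cor:base}
    For all $N\ge4$, we have $2\cdot9^{\lfloor(N-4)/3\rfloor}\le H(N)<13^N$. Moreover, $H(58,92)>2^{58}$.
  \end{cor}
  \begin{proof}
    The first statement combines Theorems~\ref{thm:upper} and~\ref{thm:nine}. For the second, take $k=18$. Since $(9/8)^{18}>8$, we have $2\cdot9^{18}>16\cdot8^{18}=2^{58}$.
  \end{proof}

  The automata of Theorem~\ref{thm:nine} have at least as many letters as states for $k\ge1$. Thus, the bound $2^N$ proposed in~\cite[Open Problem~2]{HMT19} fails, and it fails by an exponential factor.

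\subsection{The lower bound for automata of bounded depth}
  Proposition~\ref{prop:upper} is stated in terms of the depth, whereas Theorem~\ref{thm:upper} counts states. The following theorem shows that the change cannot be avoided. In terms of the depth $n$ alone, the bound of Proposition~\ref{prop:upper} cannot be lowered below $2\lfloor n/2-1\rfloor^{m-2}$, however large $m$ is.

  \begin{thm}\label{thm:depth}
    For all $d\ge1$ and $k\ge0$, there are two NFAs of depth at most $2d+2$ over $k+2$ letters that have a tower of height $2d^k$ and no infinite tower.
  \end{thm}
  \begin{proof}
    We extend $A_0$, $B_0$ to a standard pair $A$, $B$. Let $\Sigma_i=\{a,b,c_1,\dots,c_i\}$, and let $M_i$ denote $A$ for odd $i$ and $B$ for even $i$. In either automaton, we write $s$ and $f$ for its two original states. For $i=1,\dots,k$, we make the following additions.
    \begin{itemize}
      \itemsep0pt
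      \item The automaton $M_i$ receives the initial states $(i,1),\dots,(i,d)$, which form the {\em $i$th branch}. Each of them has self-loops under $\Sigma_{i-1}$, and there are $c_i$-transitions $(i,d)\to(i,d-1)\to\dots\to(i,1)\to s$.
      \item The other automaton, $M_{i-1}$, receives $c_i$-transitions from each of $s$ and $f$ to $s$ and, if $i>1$, to every state of the $(i-1)$st branch.
    \end{itemize}
    A branch can be left only through $s$. Therefore, a path that repeats no state meets at most two branches, and the depth is at most $2d+2$.

    By induction on $i\le k$, we construct a tower over $\Sigma_i$ of height $2d^i$ that begins in $L(A)$ and ends with a string $T_i\in L(B)$. Along with it, we construct an accepting path for each member and, in each automaton, a path labeled by $T_i$ that ends in $s$ or $f$. Those of the paths that lie in $M_{i+1}$ start in $s$. Those that lie in $M_i$ start in the $i$th branch, or in $s$ if $i=0$. For $i=0$, we take the tower $a,ab$.

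    For $i\ge1$, let $V_j=c_i(T_{i-1}c_i)^j$, where $0\le j<d$. Consider the strings $V_jw$, where $w$ runs through the previous tower, ordered first by $j$. They form a chain, because $V_jT_{i-1}$ is a prefix of $V_{j+1}$. In $M_i$, the string $V_j$ leads from $(i,j+1)$ to $s$, which is where the previous paths in $M_i$ start. In $M_{i+1}=M_{i-1}$, the letter $c_i$ leads from both $s$ and $f$ to the start of any previous path, including the one labeled by $T_{i-1}$. Hence $V_j$ leads from $s$ to the start of any previous path. This gives all the required paths, with $T_i=V_{d-1}T_{i-1}$.

    Finally, consider an accepting path of $M_i$ over $\Sigma_i$, where $i\ge1$. It avoids the branches with an index greater than $i$, since it could not leave them. It also cannot return to the $i$th branch after leaving it. Hence it reads $c_i$ at most $d$ times. Applying Lemma~\ref{lem:elim} to $c_k,\dots,c_1$ would turn an infinite tower into an infinite tower over $\{a,b\}$. That would be a tower between $A_0$ and $B_0$, which have no infinite tower.
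  \end{proof}

\section{Conclusions}
  In the absence of an infinite tower, the maximum height of a tower between two NFAs with $N$ states in total over $m$ letters is $(1+\Theta(N/m))^m$. Letters beyond the first $N$ therefore affect only the base of an exponential in $N$. That base is greater than two, so general towers can be exponentially higher than the bound for towers of prefixes.

  The constants remain to be determined. We know that the exponential growth rate of $H(N)$ lies between $9^{1/3}$ and $13$, and we do not claim that either value is optimal. Because of the constants, Proposition~\ref{prop:upper} is still numerically smaller than Theorem~\ref{thm:upper} when the alphabet is small. For the same reason, our results do not decide the first inequality of~\cite[Open Problem~2]{HMT19} for automata of depth at most twelve.

\end{document}
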